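# Loday constructions of $\mathbb F_p$ depend only on homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$ and every connected space $X$, we determine the Loday construction $X\otimes H\mathbb F_p$ as an $E_\infty$-$\mathbb F_p$-algebra. It depends only on the mod $p$ Betti numbers of $X$. The same holds for the Loday construction of $\mathbb Z$ with coefficients in $\mathbb F_p$. This settles the stability problem for $\mathbb F_p$, including its multiplicative form on connected spaces. As an application, we compute all geometric fixed points of the equivariant Loday constructions of $H\underline{\mathbb F}_p$ whose isotropy groups have order prime to $p$.

## 1. Introduction

For a space $X$ and a commutative ring spectrum $R$, the Loday construction $\mathcal L_XR=X\otimes R$ is the colimit of the constant $X$-shaped diagram on $R$. The circle gives $THH(R)$. The torus $T^n$ gives iterated $THH$, the target of the trace map from iterated algebraic $K$-theory.

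Lindenstrauss, Richter and Zou [LRZ] identify Real topological Hochschild homology, with its dihedral symmetries, as one member of a large family of equivariant Loday constructions. Computing this family requires computing the underlying spectra $\mathcal L_XR$. For general $X$ that problem was open even for $R=\mathbb F_p$.

Fix a prime $p$ and put $k=\mathbb F_p$. For a pointed space $X$ and $R\in\{k,\mathbb Z\}$, write
$$A_R(X)=k\otimes_R\mathcal L_XR .$$
Thus $A_k(X)=\mathcal L_Xk$. Define graded commutative algebras by
$$B^k_1=k[\mu],\qquad B_1^{\mathbb Z}=k[\nu]\otimes\Lambda(\lambda),\qquad B^R_{n+1}=\mathrm{Tor}^{B^R_n}(k,k),$$
where $|\mu|=2$, $|\nu|=2p$ and $|\lambda|=2p-1$.

### Previous results

* **Spheres.** Bökstedt [Bö] proved $\pi_*A_R(S^1)=B_1^R$. Dundas, Lindenstrauss and Richter [DLR] proved $\pi_*A_R(S^n)\cong B_n^R$ for all $n$ and $p$. The case $R=k$ was first obtained by Basterra and Mandell.
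* **Tori.** Veen [Ve] computed the ring $\pi_*A_k(T^n)$ for $n\le p$ when $p\ge5$, and for $n\le2$ when $p=3$. Zha [Zh] recently computed it for all $n$ and all odd $p$. Further work on tori, by Rognes and by Ausoni–Dundas, is reported in [DLR, LR].
* **Stability.** The torus calculations raised the question of whether $\mathcal L_XR$ depends only on $\Sigma X$. Lindenstrauss and Richter [LR] call $R$ *stable* if it does, and *multiplicatively stable* if it does so as an augmented commutative $R$-algebra. Thom spectra of infinite loop maps [Sc] and $KU$, $KO$ [LR] are stable. The ring $\mathbb Q[t]/t^2$ is not [DT], and [HKLRZ] gives more counterexamples. The motivating case $R=\mathbb F_p$ remained open.

### New results

We regard a graded commutative $k$-algebra as an $E_\infty$-$k$-algebra by giving it the zero differential.

**Theorem A.** *Let $p$ be any prime, $R\in\{\mathbb F_p,\mathbb Z\}$, and $X$ any connected pointed space. Put $b_n=\dim H_n(X;k)$. There is an equivalence of augmented $E_\infty$-$k$-algebras*
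$$A_R(X)\simeq A_R(S^1)^{\otimes b_1}\otimes\bigotimes_{n\ge2}(B_n^R)^{\otimes b_n},$$
*with all tensor products over $k$. In particular, $\pi_*A_R(X)\cong\bigotimes_{n\ge1}(B^R_n)^{\otimes b_n}$ as rings.*

So $\mathbb F_p$ is multiplicatively stable on connected spaces. In §8 we deduce that it is stable on all spaces, and show that the multiplicative statement needs connectivity. For tori, Theorem A extends the results of Veen and Zha to $p=2$, to $R=\mathbb Z$, and from homotopy rings to $E_\infty$-rings.

The fundamental group of $X$ is handled by the following theorem.

**Theorem B.** *Let $V$ be an $\mathbb F_p$-vector space and $W\to BV$ the wedge of circles given by a basis. Then $\mathcal L_Wk\to\mathcal L_{BV}k$ has an $E_\infty$ retraction. In particular, for every $E_\infty$-ring $B$, all fundamental groups of $\mathrm{Map}_{E_\infty}(\mathbb F_p,B)$ are elementary abelian $p$-groups.*

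For the equivariant application, put
$$E(X)=\bigoplus_{j\ge0}\pi_{*-2j}\,\mathrm{LSym}^j\big(\Sigma^{-1}\tilde H_*(X;k)\big),$$
where $\mathrm{LSym}^j$ is the derived symmetric power. This is $\bigotimes_n(B_n^k)^{\otimes b_n}$, written as a functor of homology.

**Corollary C.** *Let $G$ be a finite group and $X$ a connected $G$-complex whose isotropy groups have order prime to $p$. Let $\mathcal L=\mathcal L^G_X(H\underline{\mathbb F}_p)$ be the equivariant Loday construction. For $K\le G$,*
$$\Phi^K\mathcal L\simeq\begin{cases}A_k(X/K)&\text{if $K$ acts freely on $X$,}\\0&\text{otherwise,}\end{cases}$$
*so these rings are given by Theorem A. If $p\nmid|G|$, then*
$$\pi^G_*\mathcal L\cong\bigoplus_{(K)}E(X/K)^{W_GK},$$
*summed over the conjugacy classes of subgroups that act freely.*

This covers free actions at all primes. At odd primes it covers the constructions of [LRZ] with isotropy of order two.

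The equivalence in Theorem A involves choices, and we do not claim that it is natural in $X$. We do not compute $\mathcal L_X\mathbb Z$ integrally, and we do not treat isotropy of order divisible by $p$.

### Method

The starting point is that the cotangent complex of $A_R(X)$ is always a free module (§3). By a dimension count, the first nonzero differential in a suitable spectral sequence must then hit a $p$-th power coming from $H_1(X)$ (§4). Theorem B rules this out. At odd primes we prove Theorem B by mapping $THH(THH(\mathbb F_p))$ to $\Phi^{C_p\times C_p}H\underline{\mathbb Z}$ using a Hill–Hopkins–Ravenel norm (§6). The logarithmic derivative on spectra of units turns the resulting information about homotopy groups into $E_\infty$ maps (§5).

## 2. Conventions and quoted results

We work in $\infty$-categories. Ring spectra, algebras and their maps are $E_\infty$, and discrete rings are identified with their Eilenberg–Mac Lane spectra. A connective $k$-algebra with $\pi_0=k$ has a unique augmentation, so we suppress augmentations. The functor $A_R$ from pointed spaces to $k$-algebras preserves colimits.

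A *derivation* $\delta\colon B\to M$ is a ring section of the trivial square-zero extension $B\oplus M\to B$. We write $D$ for the universal derivations $B\to L_B$ and $B\to L_{B/k}$ [Ba; HA, §7.3].

For an augmented $k$-algebra $B$, put $QB=k\otimes_BL_{B/k}$. If the augmentation ideal $\bar B$ is $c$-connective with $c\geq1$, then $\bar B\to QB$ is an isomorphism on homotopy in degrees below $2c$ [Ba; DLR, §3].

Write $C=THH(k)$, and $\mathbb T$ for the circle group. We use the following results.

**(Q1)** [Bö; DLR, Theorem 3.1, Remark 3.9, §4] We have $\pi_*A_R(S^n)\cong B_n^R$ for all $n\ge1$. The map $A_{\mathbb Z}(S^1)\to A_k(S^1)$ sends $\nu$ to $\mu^p$.

**(Q2)** [NS, §§IV.1–2] Every ring spectrum $B$ has a natural Frobenius map
$$\varphi_B\colon B\to(B^{\otimes p})^{tC_p}\to B^{tC_p},$$
the Tate diagonal followed by multiplication. The circle $\mathbb T/C_p$ acts on the target, so $\varphi_B$ extends uniquely to an equivariant ring map $\psi_B\colon\mathcal L_{S^1}B\to B^{tC_p}$. The map $\psi_B$ is the cyclotomic Frobenius followed by $THH(B)^{tC_p}\to B^{tC_p}$.

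**(Q3)** [NS, Corollary IV.4.13] The cyclotomic Frobenius identifies $C$, as a ring with circle action, with the connective cover of $C^{tC_p}\simeq\mathbb Z^{tC_p}$. It sends $\mu$ to a unit. In particular, $\psi_k(\mu)$ is a unit.

**(Q4)** [HK, §2] Let $p$ be odd and $V=C_p\times C_p$. Write $H^*(BV;k)=k[s,t]\otimes\Lambda(u,v)$ with $\beta u=s$ and $\beta v=t$. Put $\Delta=st^p-s^pt$. The map
$$\pi_*\Phi^VH\underline k\longrightarrow\pi_*\Phi^VF(EV_+,k)=H^{-*}(BV;k)[\Delta^{-1}]$$
is injective. Its image is the subring generated by the elements $1/(as+bt)$ and $(au+bv)/(as+bt)$, for $(a,b)\in k^2\setminus0$.

We also need Cartan's calculation of iterated bar constructions. For $m\ge1$, define the *elementary algebra* $\Theta_m$ on a class $y$ of degree $m$ to be $\Lambda(y)$ if $m$ is odd and $k[y]/(y^p)$ if $m$ is even. Give the generators of $B_1^R$ an additional *weight* equal to their degree.

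**Lemma 2.1.**

(a) *There are equivalences of weight-graded $k$-algebras $k\otimes_{B_n^R}k\simeq B_{n+1}^R$. For $n\ge2$, the algebra $B^R_n$ is a finite type tensor product of elementary algebras. Each of its generators has degree greater than $n$ and greater than its weight.*

(b) *There is a $k$-algebra map $\Theta_m\to k[K(\mathbb Z,m)]$ sending $y$ to the fundamental class.*

*Proof.* Over $k[y]$, $\Lambda(y)$ and $k[y]/(y^p)$ respectively, the field $k$ has the semifree commutative differential graded resolutions
$$k[y]\otimes\Lambda(\sigma y),\qquad\Lambda(y)\otimes\Gamma(\sigma y),\qquad k[y]/(y^p)\otimes\Lambda(\sigma y)\otimes\Gamma(\phi y).$$
Here $d\sigma y=y$ and $d\phi y=y^{p-1}\sigma y$. After tensoring down to $k$, the differentials vanish. Moreover $\Gamma(z)=\bigotimes_ik[\gamma_{p^i}z]/((\gamma_{p^i}z)^p)$. Induction gives (a).

For (b), start from $k[K(\mathbb Z,1)]=k\otimes_{k[z^{\pm1}]}k\simeq\Theta_1$ and iterate. This shows that $k[K(\mathbb Z,m)]$ is a tensor product of elementary algebras with lowest factor $\Theta_m$. ∎

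## 3. The cotangent complex is free

**Proposition 3.1.** *Let $X$ be a pointed space.*

(a) *$L_{A_R(X)/k}$ is a sum of shifts of $A_R(X)$.*

(b) *Every $k$-linear derivation of $A_k(X)$ restricts to the zero derivation on $A_{\mathbb Z}(X)$.*

*Proof.* A derivation of a colimit is a compatible family of derivations of its terms. Hence, naturally in $X$ and $R$,
$$L_{\mathcal L_XR}\simeq\operatorname*{colim}_{x\in X}\ \mathcal L_XR\otimes_{x,R}L_R,\tag{1}$$
where $R$ maps to $\mathcal L_XR$ through the point $x$.

(a) Every module over $k$ or $\mathbb Z$ is extended from the sphere spectrum. So $L_R\simeq R\otimes M$, with $M$ a sum of shifted spheres or Moore spectra. Since the sphere spectrum is the initial ring, the diagram in (1) is constant with value $\mathcal L_XR\otimes M$. Therefore
$$L_{\mathcal L_XR}\simeq\mathcal L_XR\otimes\Sigma^\infty_+X\otimes M,\qquad L_{A_R(X)/k}\simeq A_R(X)\otimes\Sigma^\infty X\otimes M.\tag{2}$$
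The second module is extended from the $k$-module $k\otimes\Sigma^\infty X\otimes M$, so it is free.

(b) Consider the map $e\colon k\otimes_{\mathbb Z}L_{\mathbb Z}\to L_k$. By (1), $\Sigma^2e$ is obtained by applying $Q$ to $A_{\mathbb Z}(S^2)\to A_k(S^2)$. By (Q1), the target of this algebra map is $3$-truncated, while the $3$-truncation of the source is $k$. So the algebra map factors through $k$, and $e$ is null.

By (1), the map $\mathcal L_Xk\otimes_{\mathcal L_X\mathbb Z}L_{\mathcal L_X\mathbb Z}\to L_{\mathcal L_Xk}$ is the image of $e$ under an exact functor, so it is null. By (2), its source maps onto $A_k(X)\otimes_{A_{\mathbb Z}(X)}L_{A_{\mathbb Z}(X)/k}$ by a split epimorphism. Thus the map from this last module to $L_{A_k(X)/k}$ is null too. ∎

## 4. The weight spectral sequence

In §§4–7, $X$ is connected and pointed. Choose a wedge of circles $W\to X$ inducing an isomorphism on $H_1(-;k)$. Let $\Pi\subset\pi_*A_R(W)$ be the polynomial subalgebra generated by the classes $\mu_i$, or $\nu_i$ if $R=\mathbb Z$, of the individual circles. Let $\Pi^p$ be its subring of $p$-th powers.

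### Construction

We resolve spaces by wedges of circles, as in [BRY], and Kan extend the Postnikov filtration, as in [BMS].

Let $\mathcal W$ be the category of finite wedges of circles. The loop space functor from connected pointed spaces to spaces is conservative and preserves sifted colimits. So connected pointed spaces are freely generated by $\mathcal W$ under sifted colimits. A functor on $\mathcal W$ that preserves finite coproducts therefore extends uniquely to a colimit-preserving functor [HTT, 5.5.8.15, 5.5.8.22].

By the Künneth theorem, $Y\mapsto\tau_{\ge\bullet}A_R(Y)$ is such a functor from $\mathcal W$ to filtered $k$-algebras. Its extension is a multiplicative decreasing filtration $F^\bullet A$ of $A=A_R(X)$, and $F^wA$ is $w$-connective. Let $\mathcal E$ be the associated graded algebra, and put $E=\pi_*\mathcal E$.

We obtain a spectral sequence $E\Rightarrow\pi_*A$. Its differentials lower degree by one and raise weight. Only the weights $0,\dots,n$ occur in degree $n$, so it converges strongly.

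We now identify $\mathcal E$. The generators of $B_1^R$ are primitive under the pinch map, for degree reasons. So for $Y\in\mathcal W$ there is a natural isomorphism $\pi_*A_R(Y)\cong\mathsf S(H_1(Y;k))$, where
$$\mathsf S(U)=\mathrm{Sym}(U\mu)\quad\text{or}\quad\mathsf S(U)=\mathrm{Sym}(U\nu)\otimes\Lambda(U\lambda).$$
Graded $k$-modules whose weight $w$ part is concentrated in degree $w$ form an ordinary symmetric monoidal category. This isomorphism therefore determines the functor $\mathcal E$ on $\mathcal W$.

Extend $\mathsf S$ to connective $k$-modules by colimits. Then $\mathcal E\simeq\mathsf S(\Sigma^{-1}k\otimes\Sigma^\infty X)$ naturally in $X$. For $R=k$ this says that $E=E(X)$. Since $k\otimes\Sigma^\infty X$ is a sum of shifts of $k$, Lemma 2.1 gives an equivalence of weight-graded $k$-algebras
$$\mathcal E\simeq\bigotimes_{n\geq1}(B^R_n)^{\otimes b_n}=\pi_*A_R(W)\otimes\bigotimes_i\Theta_{m_i}.\tag{3}$$

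The subring $\Pi\subset E$ is the symmetric algebra on $H_1(X;k)$. Its elements have weight equal to their degree, and they are permanent cycles. Since $\pi_nF^nA=\pi_n\mathrm{gr}^nA$, the map $\Pi\to\pi_*A$ does not depend on the choice of $W$. An element of $\Pi$ that is hit by a differential maps to zero in $\pi_*A$.

### Degeneration

**Lemma 4.1.** *The kernel of $D\colon E\to\pi_*L_{\mathcal E/k}$ is $\Pi^p$.*

*Proof.* Since $D$ is a derivation, it kills $\Pi^p$. For each polynomial or elementary generator $y$ in (3), the operator $\partial/\partial y$ is a derivation of the graded commutative algebra $E$. By (3), it defines a $k$-linear derivation $\mathcal E\to\Sigma^{|y|}\mathcal E$, which factors through $D$. The common kernel of these partial derivatives is $\Pi^p$. ∎

**Proposition 4.2.** *Suppose that $X$ is a finite complex and that $\Pi\to\pi_*A$ is injective. Then the weight spectral sequence has no nonzero differentials, and the kernel of $D\colon\pi_*A\to\pi_*L_{A/k}$ is $\Pi^p$.*

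*Proof.* **Step 1: indecomposables.** We claim that
$$\dim\pi_jQA=\dim\pi_jQ\mathcal E=:q_j<\infty,\qquad q_j=0\ \text{ for }j<2.$$
Both $X\mapsto QA$ and $X\mapsto Q\mathcal E$ are colimit-preserving functors to $k$-modules. Any such functor $T$ satisfies
$$\Sigma^NT(X)\simeq T(X\wedge S^N)\simeq\Sigma^\infty X\otimes T(S^N).$$
For both functors, $\pi_*T(S^N)$ agrees with the augmentation ideal of $B_N^R$ in degrees below $2N+2$, by (Q1) and (3). Letting $N$ grow proves the claim.

**Step 2: dimensions of cotangent complexes.** Form the cotangent complex of $F^\bullet A$ in filtered $k$-modules. Passing to the underlying object and passing to the associated graded are symmetric monoidal and preserve colimits. So both commute with cotangent complexes and universal derivations. This gives a spectral sequence
$$\pi_*L_{\mathcal E/k}\Longrightarrow\pi_*L_{A/k},\tag{4}$$
and $D$ maps the weight spectral sequence to it. The condition that each $F^w$ is $w$-connective is preserved by tensor products and colimits. It therefore holds for the filtered cotangent complex, and (4) converges strongly.

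By Proposition 3.1(a),
$$\dim\pi_nL_{A/k}=\sum_{j\ge2}q_j\dim\pi_{n-j}A.$$
Filtering $L_{\mathcal E/k}=\mathcal E\otimes_{\mathcal E}L_{\mathcal E/k}$ by the Postnikov tower of $\mathcal E$ gives
$$\dim\pi_nL_{\mathcal E/k}\le\sum_{j\ge2}q_j\dim E_{n-j}.$$
Together these prove the following statement.

> $(*)$ If $\dim\pi_iA=\dim E_i$ for all $i<n$, then no nonzero differential of (4) has target in degree $n$.

**Step 3: no differentials.** Suppose that the weight spectral sequence has a nonzero differential. Let $n$ be the least degree of a target, and let $d_rz=w\ne0$ be a shortest differential into degree $n$. Up to that page, the degree $n$ term is still $E_n$.

The hypothesis of $(*)$ holds, so $Dw=d_r(Dz)$ vanishes in $\pi_nL_{\mathcal E/k}$. By Lemma 4.1, $w\in\Pi^p$. This contradicts the injectivity of $\Pi\to\pi_*A$.

**Step 4: the kernel of $D$.** By $(*)$, the spectral sequence (4) has no differentials either. Let $0\ne a\in\pi_nA$ satisfy $Da=0$. Then $D$ kills the leading term of $a$ in $E$, so that term lies in $\Pi^p$. It has the maximal possible weight $n$, so $a$ itself lies in $\Pi^p$. ∎

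## 5. Realizing homotopy classes by algebra maps

Call a class $y\in\pi_mA$ *strict* if it is the image of the generator under a $k$-algebra map $\Theta_m\to A$.

**Proposition 5.1.** *Let $f\colon A\to B$ be a map of connective $k$-algebras with $\pi_0A=\pi_0B=k$. Suppose that:*

1. *$D\colon\pi_*A\to\pi_*L_{A/k}$ is injective on $\ker f_*$.*
2. *There is a derivation $\delta\colon B\to M$, not necessarily $k$-linear, that restricts to the zero derivation on $A$ and satisfies $\ker\delta_*=\operatorname{im}f_*$.*

*Then every homogeneous element of $\ker f_*$ is strict.*

*Proof.* For a connective ring spectrum $S$ and a connective $S$-module $N$, there is a natural splitting $gl_1(S\oplus N)\simeq gl_1S\oplus N$ (compare [Ro, §11]). Indeed, the fibre of $gl_1(S\oplus N)\to gl_1S$ is unchanged when $S$ is replaced by the sphere spectrum. It is then a product-preserving endofunctor of connective spectra lifting $\Omega^\infty$, hence the identity.

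The universal derivation therefore gives a natural map of spectra
$$\mathrm{dlog}\colon sl_1S=\tau_{\geq1}gl_1S\longrightarrow L_S,$$
which induces $D$ on positive homotopy groups. Taking fibres along $f$ gives a map
$$j=\mathrm{fib}(sl_1A\to sl_1B)\longrightarrow\ell=\mathrm{fib}(L_A\to L_B).$$

We show that this map is injective on homotopy. There are exact sequences
$$0\to\operatorname{coker}\pi_{n+1}f\to\pi_nj\to\ker\pi_nf\to0,$$
and they map to the corresponding sequences for $\ell$. The map on kernels is injective by (1).

For the map on cokernels, suppose that $b\in\pi_*B$ and that $Db$ comes from $\pi_*L_A$. The map $L_B\to M$ classifying $\delta$ vanishes on $L_A$, so $\delta b=0$. By (2), $b\in\operatorname{im}f_*$. So the map on cokernels is injective too.

Now $\ell$ is a $k$-module. Project it onto a $k$-module summand with homotopy groups $\pi_*j\subset\pi_*\ell$. The composite from $j$ to this summand is an equivalence. Hence $j$ is a sum of shifts of the spectrum $k$, and every class in $\pi_mj$ extends to a map $\Sigma^m\mathbb Z\to j$.

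So every $y\in\ker\pi_mf$ is represented by a map of spectra $\Sigma^m\mathbb Z\to gl_1A$. Its adjoint is a $k$-algebra map $k[K(\mathbb Z,m)]\to A$ sending the fundamental class to $y$. Now apply Lemma 2.1(b). ∎

## 6. Proof of Theorem B

Call a map of spaces $Y\to Y'$ *split* if $\mathcal L_Yk\to\mathcal L_{Y'}k$ has a ring retraction. Equivalently, for every ring spectrum $B$, every map $Y\to\mathrm{Map}(k,B)$ extends over $Y'$. Split maps are closed under composition, coproducts, cobase change, and products with a fixed space.

**Lemma 6.1.** *The standard map $S^1\to BC_p$ is split.*

*Proof.* The circle $\mathbb T/C_p$ acts on $\mathbb Z^{hC_p}=\mathbb Z^{BC_p}$ through the homomorphism $\mathbb T/C_p\to BC_p$ and the translation action of the connected group $BC_p$ on itself. The $BC_p$-action passes to $\mathbb Z^{tC_p}$, which is obtained by inverting a generator of $H^2(BC_p;\mathbb Z)$. It then passes to the connective cover.

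By (Q3), the circle action on $C=\mathcal L_{S^1}k$ therefore extends to a $BC_p$-action. The $BC_p$-equivariant extension $\mathcal L_{BC_p}k\to C$ of $k\to C$ is the required retraction. ∎

The next lemma says that the Frobenius has zero derivative.

**Lemma 6.2.** *For any derivation $\delta\colon B\to M$, the derivation $\delta^{tC_p}\colon B^{tC_p}\to M^{tC_p}$ restricts to zero along $\psi_B$.*

*Proof.* Put $B'=B\oplus M$, and let $i_\delta,i_0\colon B\to B'$ be the sections given by $\delta$ and by zero. We must show that $i_\delta^{tC_p}\psi_B$ and $i_0^{tC_p}\psi_B$ agree as ring maps over $B^{tC_p}$. Both are circle-equivariant, so it suffices to compare their restrictions to $B$. By naturality these are $\varphi_{B'}i_\delta$ and $\varphi_{B'}i_0$.

Grade $B'$ by putting $M$ in weight one. The multiplication $(B')^{\otimes p}\to B'$ is a $C_p$-equivariant map of graded rings. So it factors through the truncation $U$ of its source to weights at most one. We obtain a diagram of rings
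$$\begin{array}{ccccc}B'&\to&U^{tC_p}&\to&(B')^{tC_p}\\\downarrow&&\downarrow&&\downarrow\\B&\to&(B^{\otimes p})^{tC_p}&\to&B^{tC_p}\end{array}$$
whose rows are the Frobenius maps.

The weight one part of $U$ is induced from the trivial group, so the middle vertical map is an equivalence. Thus $\varphi_{B'}$ factors through $B'\to B$ as a map over $B^{tC_p}$. Its composites with any two sections therefore agree. ∎

**Proposition 6.3.** *The inclusion $S^1\vee S^1\to T^2$ is split.*

*Proof for $p=2$.* By Lemma 6.1, every element of a fundamental group of $\mathrm{Map}(k,B)$ has order dividing $2$. Such a group is abelian. So every map from $S^1\vee S^1$ extends over $T^2$.

*Proof for odd $p$.* Put $A=A_k(T^2)=\mathcal L_{S^1}C$. The attaching map of the top cell of $T^2$ is a commutator, so it sends $\mu$ to zero. Since $A=A_k(S^1\vee S^1)\otimes_Ck$ and $k=C/\mu$, we have
$$\pi_*A=\Pi\oplus\Pi x,\qquad\Pi=k[\mu_1,\mu_2],\qquad|x|=3.$$
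Here $\mu_1$ comes from $\mathcal L_{S^1}k\to\mathcal L_{S^1}C$, and $\mu_2$ comes from $C\to\mathcal L_{S^1}C$.

It suffices to show that $x$ is strict. In that case $A_k(S^1\vee S^1)\otimes_k\Theta_3\to A$ is an equivalence, and the augmentation of $\Theta_3$ gives the retraction. Proposition 4.2 applies to $T^2$, so $D$ is injective on $\Pi x$. We construct the remaining data for Proposition 5.1.

**Step 1: the map $f$.** Let $V=C_p\times C_p\subset G=C_p\times\mathbb T$. Let $H$ be the connective cover of $F(EG_+,\mathbb Z)$, an $E_\infty$-algebra in genuine $G$-spectra. Its restriction to $V$ is $H\underline{\mathbb Z}$.

By the Tate square, the underlying ring of $\Phi^{C_p\times1}H$ is $\tau_{\ge0}\mathbb Z^{tC_p}$. We identify it with $C$ by (Q3). Since $G$ is a product, the factor $\mathbb T$ acts trivially on this underlying ring. Put $\Phi=\Phi^VH$. The comparison of geometric fixed points with the Tate construction is a $\mathbb T/C_p$-equivariant ring map
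$$\rho\colon\Phi\to C^{tC_p}.$$

As $\underline{\mathbb Z}$ is a Tambara functor, $H\underline{\mathbb Z}$ is a genuine commutative $V$-ring spectrum [Ul]. Its norm [HHR] gives a ring map
$$N\colon C=\Phi^{C_p\times1}H\simeq\Phi^VN^V_{C_p\times1}H\longrightarrow\Phi.$$
We have $\rho N=\varphi_C$, for two reasons. The Hill–Hopkins–Ravenel diagonal lifts the Tate diagonal, multiplicatively by the uniqueness of the latter [NS, Proposition III.3.1]. And the counit of the norm induces the multiplication $C^{\otimes p}\to C$ on underlying rings.

Let $f\colon A=\mathcal L_{S^1}C\to\Phi$ be the $\mathbb T/C_p$-equivariant extension of $N$. Then $\rho f=\psi_C$. We regard $\Phi$ as a $k$-algebra through $f$.

**Step 2: the homotopy of $\Phi$.** Since $p=0$ in $\Phi$, its homotopy injects into that of $\Phi/p=\Phi^VH\underline k$, with image killed by $\beta$. By (Q4), we may view $\pi_*\Phi$ as a subring of
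$$K=k[s,t,\Delta^{-1}]\otimes\Lambda(u,v).$$
The ring $\Phi$ is connective, with $\pi_0\Phi=k$.

The kernel of $\beta$ on $K$ is spanned over $k[s,t,\Delta^{-1}]$ by $1$ and $tu-sv$. Every nonzero linear form divides $\Delta$, which has polynomial degree $p+1$. So (Q4) gives the following.

* Every element of $\pi_{2d}\Phi$ has the form $h/\Delta^d$, with $h\in k[s,t]$ homogeneous of polynomial degree $pd$.
* Every element of odd degree has the form $g\cdot(tu-sv)$, with $g\in k[s,t,\Delta^{-1}]$.

**Step 3: the derivation $\delta$.** The first Postnikov extension $\tau_{\le2p-3}\mathbb S_{(p)}\to\mathbb Z_{(p)}$ is a square-zero extension [HA, 7.4.1.28]. It gives a derivation $\mathbb Z\to\Sigma^{2p-2}k$. Up to a unit, the underlying map is reduction mod $p$ followed by the Steenrod operation $P^1$.

Applying the Tate construction twice, we obtain a derivation
$$\delta\colon\Phi\xrightarrow{\rho}C^{tC_p}\to(\mathbb Z^{tC_p})^{tC_p}\xrightarrow{P^1}\Sigma^{2p-2}(k^{tC_p})^{tC_p}.$$
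It restricts to zero along $f$. This follows from $\rho f=\psi_C$, the naturality of $\psi$, and Lemma 6.2 for $B=\mathbb Z^{tC_p}$.

On homotopy, $\delta$ is $P^1\colon K\to K$ followed by the natural map $K\to\pi_*(k^{tC_p})^{tC_p}$. The latter map is injective, because it is injective on $H^*(BV;k)$ and $K$ is a localization of that ring.

On $K$ we have $P^1=s^p\partial_s+t^p\partial_t$, and this derivation kills $u$, $v$ and $\Delta$. We compute its kernel on $\pi_*\Phi$.

* Suppose it kills $g(tu-sv)$. Then $tP^1g+t^pg=0$ and $sP^1g+s^pg=0$. Hence $\Delta g=0$, and so $g=0$.
* Suppose it kills $h/\Delta^d$. Then $s^p\partial_sh+t^p\partial_th=0$. Euler's identity gives $s\partial_sh+t\partial_th=pd\,h=0$. Since $\Delta\ne0$, both partial derivatives vanish, and so $h\in k[s^p,t^p]$.

Therefore
$$\operatorname{im}f_*\subset\ker\delta_*\subset k[s^p/\Delta,\ t^p/\Delta].\tag{5}$$
The last ring is polynomial on two classes of degree $2$.

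**Step 4: the image of $f$.** We claim that $f(\mu_1)$ and $f(\mu_2)$ are linearly independent. Consider their images $\psi_C(\mu_1)$ and $\varphi_C(\mu)$ in $\pi_2C^{tC_p}$.

Under the map to $k^{tC_p}$ induced by the augmentation, the first goes to the unit $\psi_k(\mu)$ and the second goes to zero. The second is nevertheless nonzero. Indeed, $\mu$ is a unit in $\mathbb Z^{tC_p}$, so by naturality $\varphi_C(\mu)$ becomes a unit in the nonzero ring $(\mathbb Z^{tC_p})^{tC_p}$. This proves the claim.

So $f_*$ maps $\Pi$ isomorphically onto the last ring in (5), and both inclusions in (5) are equalities. By parity, $\ker f_*=\Pi x$. Proposition 5.1 now shows that $x$ is strict. ∎

*Proof of Theorem B.* Suppose that $r\colon\mathcal L_{BV}k\to\mathcal L_Wk$ is a retraction. The inclusion $S^1\vee W\to S^1\times W$ is a cobase change of a coproduct of copies of $S^1\vee S^1\to T^2$, so it is split. The map $S^1\times W\to BC_p\times W$ is split by Lemma 6.1. The composite
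$$\mathcal L_{BC_p\times BV}k\xrightarrow{\mathcal L_{BC_p}r}\mathcal L_{BC_p\times W}k\to\mathcal L_{S^1\times W}k\to\mathcal L_{S^1\vee W}k$$
is then a retraction for $C_p\times V$, and it extends $r$.

Induct over a well-ordered basis, taking colimits at limit stages. The statement about fundamental groups is the case $\dim V=2$. ∎

## 7. Proof of Theorem A

Apply Theorem B to $V=H_1(X;k)$ and the composite $W\to X\to BV$. This gives a retraction $A_k(X)\to A_k(W)$. Put $A=A_R(X)$, and let $f$ be the composite
$$f\colon A\to A_k(X)\to A_k(W).$$
It sends $\mu_i$ to $\mu_i$ if $R=k$, and $\nu_i$ to $\mu_i^p$ if $R=\mathbb Z$. So $f_*$ is injective on $\Pi$.

The hypothesis of Proposition 4.2 thus holds for every connected finite complex. Its two conclusions pass to filtered colimits. So for every connected $X$, the weight spectral sequence degenerates and $\ker D=\Pi^p$.

We check the hypotheses of Proposition 5.1 for $f$. Condition (1) holds because $\Pi^p\cap\ker f_*=0$. For condition (2) there are two cases.

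* If $R=k$, then $f_*$ is surjective and we take $\delta=0$.
* If $R=\mathbb Z$, let $\delta$ be the universal $k$-linear derivation of $A_k(W)$. It restricts to zero on $A$ by Proposition 3.1(b). Its kernel on homotopy is $k[\mu_i^p]=f_*\Pi$.

In both cases $\operatorname{im}f_*=f_*\Pi$, and every homogeneous class in $\ker f_*$ is strict.

Lift the generator of each factor $\Theta_{m_i}$ in (3) to a class $y_i\in\pi_{m_i}A$. After subtracting an element of $\Pi$, we may assume that $f_*y_i=0$. This does not change the leading term of $y_i$, whose weight is smaller than its degree. Each $y_i$ is now strict, so we obtain a $k$-algebra map
$$A_R(W)\otimes_k\bigotimes_i\Theta_{m_i}\longrightarrow A.$$

On homotopy groups this map preserves the weight filtrations, which are finite in each degree. On associated graded rings it is the isomorphism (3). It is therefore an equivalence. Finally, $A_R(W)=A_R(S^1)^{\otimes b_1}$ and $\bigotimes_i\Theta_{m_i}=\bigotimes_{n\ge2}(B_n^R)^{\otimes b_n}$. ∎

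## 8. Equivariant and disconnected spaces

### Proof of Corollary C

The construction $\mathcal L^G_X(H\underline k)$ takes an orbit $G/J$ to $N_J^GH\underline k$, takes disjoint unions to smash products, and commutes with realization. It is compatible with restriction to subgroups.

Suppose that $K$ acts freely. The functor $\Phi^K$ is symmetric monoidal and preserves colimits, and $\Phi^KN_e^Kk\simeq k$ [HHR]. So $\Phi^K\mathcal L$ is the colimit of a diagram of copies of $k$ indexed by $X/K$. The space of ring automorphisms of $k$ is contractible, so this diagram is constant. Hence $\Phi^K\mathcal L\simeq\mathcal L_{X/K}k$.

Suppose instead that some point has a nontrivial stabilizer $J\le K$. Then $\Phi^K\mathcal L$ receives a ring map from $\Phi^KN_J^KH\underline k\simeq\Phi^JH\underline k$. Since $p\nmid|J|$, the unit of $\pi_0^JH\underline k$ is a transfer from the trivial group. So $\Phi^JH\underline k=0$, and $\Phi^K\mathcal L=0$.

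If $p\nmid|G|$, the idempotent splitting of the Burnside ring gives
$$\pi_*^G\mathcal L\cong\bigoplus_{(K)}(\pi_*\Phi^K\mathcal L)^{W_GK}.$$
For connected $Y$, the isomorphism $\mathrm{gr}\,\pi_*\mathcal L_Yk\cong E(Y)$ is natural for pointed maps. It is also natural for unpointed maps, since each of these is freely homotopic to a pointed map. By Maschke's theorem, $\pi_*\mathcal L_{X/K}k\cong E(X/K)$ as $W_GK$-modules. ∎

**Example.** Let $P_{2m}$ be the $2m$-gon of [LRZ], so that $\mathcal L^{D_{2m}}_{P_{2m}}(H\underline k)$ is the restriction of $THR(\mathbb F_p)$ to $D_{2m}$. The diagonal action on $X=(P_{2m})^n$ gives $n$-fold iterated Real $THH$.

The subgroups that act freely are the rotation groups $C_d$ with $d\mid m$. Each $X/C_d$ is a torus. Up to homotopy, rotations act trivially on it and reflections act by the inversion $\iota$. For $p\nmid2m$ we get
$$\pi_*^{D_{2m}}\mathcal L^{D_{2m}}_X(H\underline{\mathbb F}_p)\cong\bigoplus_{d\mid m}E(T^n)^{\iota}.$$

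### Disconnected spaces

For any pointed $X$, the spectrum $\mathcal L_Xk$ is the smash product of the Loday constructions of the components. Let $c$ be the number of components not containing the basepoint. Theorem A gives an additive isomorphism
$$\pi_*\mathcal L_Xk\cong\pi_*(k\otimes k)^{\otimes c}\otimes\bigotimes_{n\ge1}(B^k_n)^{\otimes b_n}.$$
So the $k$-module $\mathcal L_Xk$ depends only on $H_*(X;k)$, and $\mathbb F_p$ is stable on all spaces.

The multiplicative statement needs connectivity. Take $p=2$. The pointed spaces $S^1_+$ and $S^1\vee S^0$ have equivalent suspensions. We have
$$\pi_*A_k(S^1_+)=H_*(C;k)=k[\xi_1,\xi_2,\dots][z],\qquad z=\sigma\xi_1.$$
Steinberger's formula [BMMS, III.2.2] gives $Q^2\xi_1=\xi_1^3+\xi_2$ and $Q^4\xi_1=\xi_1^2Q^2\xi_1$. The operator $\sigma$ is a derivation and commutes with the Dyer–Lashof operations [AR, §5]. Hence
$$Q^4z=\xi_1^2z^2,\qquad Q^4(\xi_1^2)=(\xi_1^3+\xi_2)^2.$$
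So $Q^4$ is injective on $\pi_2A_k(S^1_+)$.

The multiplication $k\otimes C\to C$ sends $z$ to $\mu$ and $\xi_1$ to zero, so $Q^4\mu=0$. Thus $Q^4$ is not injective on $\pi_2A_k(S^1\vee S^0)$, and the two $k$-algebras are not equivalent.
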